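\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AP}{\mathsf{AP}}
\newcommand{\Ag}{\mathsf{Ag}}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\KMTL}{\mathrm{KMTL}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\NL}{\ensuremath{\mathsf{NL}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\act}{\mathsf{act}}

\title{Epistemic Temporal Properties of One Observer:\\
An Effective \NL/\PSPACE\ Dichotomy for Model Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
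\maketitle

\begin{abstract}
Some properties of partially observed systems, such as diagnosability, can be
verified in polynomial time by composing the system with itself. Others, such
as opacity, are \PSPACE-complete. The side on which a property falls has so far
been determined one property at a time. We determine it for every formula of
epistemic metric temporal logic with past that has one observer and no nested
knowledge, over B\"uchi automata with synchronous perfect recall. For each such
formula, model checking is either in \NL\ or \PSPACE-complete, and an algorithm
tells which. In the first case it suffices to follow a fixed, computable number
of runs at a time. The dichotomy extends to any number of observers if the
model selects the traces on which the formula is required. Without this
selection, the classification is undecidable for two observers.
\end{abstract}

\section{Introduction}
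\label{sec:intro}

An observer who sees only part of an execution may be required to detect a
fault, or forbidden to learn a secret. Two kinds of algorithm verify such
requirements. The first builds the observer explicitly by a subset
construction~\cite{SSLST}, at exponential cost. The second runs a few copies of
the system side by side and searches for a counterexample among them. This
\emph{twin-plant} method decides diagnosability in polynomial
time~\cite{JHCK,YL}. It has no counterpart for opacity unless
$\mathsf P=\PSPACE$, since opacity is \PSPACE-complete~\cite{CDM}.

The border between the two cases is delicate. Shu and Lin gave a polynomial
algorithm for strong D-detectability~\cite{SL}. The periodic variant replaces
``from some point on'' by ``again and again''. Its status remained open until
Balun and Masopust proved it \PSPACE-complete~\cite{BM}. Each new property has
needed either its own verifier or its own reduction.

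Temporal logics of knowledge offer one language for such properties. Their
model-checking problem under perfect recall is nonelementary in
general~\cite{MS}. For future operators it is \PSPACE-complete with one
agent~\cite{EGM}, and its complexity is known at every alternation
depth~\cite{BMM}. Bollig, F\"ugger, Nowak, and Zeinaty~\cite{BFNZ} add past and
metric operators. They express diagnosis and opacity in the resulting logic
$\KMTL$ without nesting knowledge, and prove that its agent-alternation-free
fragment is $\mathsf{EXPSPACE}$-complete. These results concern whole logics,
so they give diagnosis and opacity the same bound. In applications the formula
is short and the system is large, and one wants the complexity of the
particular formula at hand.

Sufficient conditions for tractability are known. Cohen and Lomuscio obtain
bounds polynomial in the system for positive specifications of a past-time
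logic~\cite{CL}. Alternation-free HyperLTL is checked by
self-composition~\cite{FRS}, and many observational properties have been
translated to HyperLTL~\cite{ZLY}. To our knowledge, no necessary and
sufficient condition was known, and it was not known whether intermediate
complexities occur.

Call a formula \emph{flat} if it does not nest knowledge operators. Temporal
operators may occur freely inside and outside them. Our contributions are as
follows:
\begin{enumerate}[(1)]
\item For every flat formula with one observer, model checking is in \NL\ or
  \PSPACE-complete, and it is decidable which case applies. Hardness has only
  two sources. A violation may depend on the \emph{absence} of an alternative
  history late in the run, or on the joint \emph{presence} of unboundedly many.
\item In the \NL\ case we compute a number $k$ such that following $k$ runs at a
  time finds every violation. So the twin-plant method is complete: unless
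  $\mathsf P=\PSPACE$, it handles every such formula that any polynomial-time
  algorithm handles.
\item The effective dichotomy holds for any number of observers when a hidden
  proposition selects the traces to be checked. Without it, the classification
  is undecidable for two observers.
\end{enumerate}

The proofs use standard tools: tableau elimination as in~\cite{HV}, pumping at
idempotents~\cite{PP}, and the hardness of automata universality~\cite{MeSt} and
intersection~\cite{Kozen}. The main obstacle is that the formula is arbitrary.
Every alternative history that a reduction inserts is part of a trace, and that
trace must satisfy the formula too.

\paragraph*{Outline}
Section~\ref{sec:logic} recalls the logic and Section~\ref{sec:examples} gives
examples. Section~\ref{sec:criterion} defines the criterion.
Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds.
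Section~\ref{sec:several} treats several observers, and
Section~\ref{sec:conclusion} lists what remains open.

\section{The Logic $\KMTL$ and its Flat Fragment}
\label{sec:logic}

We use the setting of~\cite{BFNZ}. A \emph{model} is a nondeterministic B\"uchi
automaton $\M$ over $2^{\AP}$, given by its list of transitions. Each agent
$a\in\Ag$ sees a set $\AP_a\subseteq\AP$. Positions start at~$1$. We write
$(w,i)\sim_a(w',i)$ if $w$ and $w'$ agree on $\AP_a$ at positions
$1,\dots,i$.

\begin{definition}[$\KMTL$]
Formulas are generated by
\[
 \varphi::=\top\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid X\varphi\mid
 Y\varphi\mid\varphi\,U^1_I\,\varphi\mid\varphi\,S^1_I\,\varphi\mid K_a\varphi,
\]
where $I$ is an interval of natural numbers. The operators $X$ and $Y$ refer to
the next and previous position, and $Y\varphi$ is false at position~$1$. The
formula $\varphi\,U^1_I\,\psi$ says that the first $\psi$-position from now on
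is at a distance in $I$ and that $\varphi$ holds until then. The operator
$S^1_I$ is its mirror image. For $w\in L(\M)$, we have $w,i\models K_a\varphi$
if $w',i\models\varphi$ for every $w'\in L(\M)$ with $(w,i)\sim_a(w',i)$.
Finally, $\M\models\varphi$ if $w,1\models\varphi$ for every $w\in L(\M)$.
\end{definition}

We write $\Diamond,\Box$ and $\Diamond^-,\Box^-$ for the usual future and past
modalities, and $\widehat K_a$ for $\neg K_a\neg$. A formula is \emph{flat} if
no knowledge operator lies in the scope of another.

\begin{definition}[Model checking a fixed formula]
Fix a formula $\varphi$, with propositions $\AP_\varphi$, and fix which of these
each agent sees. An instance of $\MC(\varphi)$ consists of a set
$\AP\supseteq\AP_\varphi$, observation sets that extend the fixed ones, and a
model $\M$ over $2^{\AP}$. The question is whether $\M\models\varphi$.
\end{definition}

A model may thus have visible propositions that the formula does not mention.
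All our reductions use logarithmic space. We use that \NL\ is closed under
complement~\cite{Imm}, and hence under \NL\ subroutines. By the space hierarchy
theorem, no problem is both in \NL\ and \PSPACE-hard.

\section{Motivating Examples from Diagnosis and Opacity}
\label{sec:examples}

In this section $f$, $\mathit{sec}$, and $p$ are hidden from $a$, and every
state of the model starts an accepting run.

\paragraph*{Diagnosis}
A trace violates $\Box(f\to\Diamond K_a\Diamond^-f)$ if it contains a fault and
each of its prefixes looks like a fault-free one. By K\"onig's lemma, one
infinite fault-free path accounts for all these prefixes. So a search with two
copies of the model decides the formula in \NL. For a fixed delay bound, a
finite second path suffices.

\paragraph*{Opacity}
A trace violates $\Box\neg K_a\Diamond^-\mathit{sec}$ if some prefix has
\emph{no} secret-free alternative. Exhibiting a few runs does not establish
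this. One might guess that negated knowledge is the only source of hardness,
but that is false.

\begin{example}[Three positive formulas]
\label{ex:three}
Consider
\[
 \Diamond\Box K_ap,\qquad\Diamond K_ap,\qquad\Box\Diamond K_ap.
\]
The first is violated if $\neg p$ is possible at infinitely many positions.
K\"onig's lemma then gives an infinite path, compatible with the observation,
from every point of which a compatible path leads to a $\neg p$-position. We
follow this path and the actual run, and send a third run to one
$\neg p$-position after another. So the first formula is in \NL, although a
violation may need infinitely many alternatives. The other two formulas are
\PSPACE-complete (Example~\ref{ex:hard}). Their violations need $\neg p$ to be
possible at many consecutive positions, and the corresponding alternatives may
all be pending at once.
\end{example}

\section{Views, Diagrams, and Obstructions}
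\label{sec:criterion}

In Sections~\ref{sec:criterion}--\ref{sec:upper}, $\varphi$ is a fixed flat
formula with the single agent~$a$.

\paragraph*{Types and the judge}
The usual tableau automaton~\cite{VW}, in its version with past and metric
operators~\cite[Appendix~B.1]{BFNZ}, has exactly one accepting run on each word.
This run records the truth value of every subformula. Merging the acceptance
sets with a deterministic counter preserves both facts. So we can compute a
finite graph $(S,\to)$ of \emph{types}, with a root $s_0$, a letter
$\lambda(s)\subseteq\AP_\varphi$ for each $s\ne s_0$, and a set $S_F$, as
follows. Call an infinite path \emph{fair} if it visits $S_F$ infinitely often.
Then every word $w$ is the label $\lambda(s_1)\lambda(s_2)\dots$ of exactly one
fair path $s_0s_1s_2\dots$. Moreover, for each subformula $K_a\psi$ there is a
set $S_\psi$ such that $w,i\models\psi$ iff $s_i\in S_\psi$.

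A \emph{system} is a B\"uchi automaton whose transitions carry \emph{tags} and
whose states $q$ carry types $\tp(q)$. We require that initial states have type
$s_0$, that transitions follow $\to$, that accepting runs have fair type
sequences, and that every state starts an accepting run. A transition
\emph{shows} its tag and the visible part of the letter of its target. The
\emph{observation} of a run is the sequence it shows.

To turn a model into a system, take the product with the type graph, use the
visible propositions outside $\AP_\varphi$ as tags, and delete the states that
start no accepting run. This needs logarithmic space and \NL\ queries.
Conversely, a system becomes a model when we replace types by letters and encode
tags by visible propositions. From now on we work with systems.

Consider an accepting run with types $s_0s_1s_2\dots$ and observation
$o_1o_2\dots$. Let $B_i$ be the set of types of the states reached with
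observation $o_1\dots o_i$. Then $K_a\psi$ holds at position $i$ iff
$B_i\subseteq S_\psi$. So the truth of $\varphi$ is an $\omega$-regular property
of $(s_1,B_1)(s_2,B_2)\dots$. Fix a complete deterministic parity automaton for
it, the \emph{judge}, with states $D$, initial state $d_0$, and transitions
$d\mapsto d\cdot(s,B)$. The run is \emph{approved} if the judge accepts. A
system satisfies $\varphi$ iff all its accepting runs are approved.

A \emph{continuation} of a type $s$ is a fair path $t_1t_2\dots$ with
$s\to t_1$. Its \emph{class} is the set of judge states from which
$(t_1,\{t_1\})(t_2,\{t_2\})\dots$ is accepted. The class tells what happens if
the observer has no alternatives from now on. The continuations of $s$ with a
given class form an $\omega$-regular set. We can therefore list the classes that
occur for $s$ and choose an ultimately periodic representative of each.

\paragraph*{Views}
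A \emph{view} is a nonempty subset of $S\times D$. The view of a finite
observation consists of the pairs (last type, judge state) of the run prefixes
with that observation. The initial view is $C_0=\{(s_0,d_0)\}$.

A \emph{move} from a view $C$ is a nonempty set $E\subseteq C\times S$ such that
$s\to t$ for all $((s,d),t)\in E$, and all these targets $t$ have the same
visible letter. Let $B$ be the set of targets. For $((s,d),t)\in E$, the move
\emph{links} $(s,d)$ to $(t,d\cdot(t,B))$. It \emph{leads to} the view formed by
the latter pairs. Consecutive views of a system are related by moves.

For a set $\mathcal U$ of views, let $\Gamma(\mathcal U)$ be the graph with
vertices $\langle C,c\rangle$, for $c\in C\in\mathcal U$. It has an edge tagged
$(C,E)$ from $\langle C,c\rangle$ to $\langle C',c'\rangle$ if $E$ leads from $C$
to $C'$ and links $c$ to $c'$. An infinite path is \emph{good} if its types are
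fair and its judge states satisfy the parity condition.

\begin{definition}[Viable views]
Let $\mathcal V$ be the largest set of views such that every vertex of
$\Gamma(\mathcal V)$ starts a good path. Its members are \emph{viable}. A view
is \emph{reachable} if some sequence of moves leads to it from $C_0$ and visits
only viable views. It is \emph{deep} if there are arbitrarily long such
sequences.
\end{definition}

The defining condition is preserved by unions, so $\mathcal V$ exists. It is
computed by repeatedly deleting views that violate the condition. Let $N$ be the
number of views. A sequence of $N$ moves from $C_0$ through viable views repeats
a view, and hence ends in a deep one.

The \emph{filler} $\F$ is the automaton $\Gamma(\mathcal V)$, extended at each
vertex by a private lasso that copies the types and tags of an ultimately
periodic good path from that vertex. Its accepting runs are those that enter a
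lasso.

\begin{lemma}[Viability]
\label{lem:viable}
\leavevmode
\begin{enumerate}[(i)]
\item All views of a system that satisfies $\varphi$ are viable.
\item A view is viable if, for each of its pairs $(s,d)$, some continuation of
  $s$ has $d$ in its class.
\item Let $C$ be viable. Start runs of $\F$ in all vertices
  $\langle C,c\rangle$, $c\in C$, each with the judge state of~$c$. After moves
  leading to $C'$, the runs outside the lassos occupy exactly the vertices
  $\langle C',c'\rangle$, $c'\in C'$, each with the judge state of $c'$. All
  accepting runs are approved.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $\mathcal U$ be the set of views of the system. A pair in a view
comes from a run prefix, which extends to an accepting run. That run is
approved, so it traces a good path in $\Gamma(\mathcal U)$. Hence
$\mathcal U\subseteq\mathcal V$.

For (ii), let $\mathcal U$ be the set of views with the stated property. The
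one-element moves along the given continuation stay in $\mathcal U$ and form a
good path. Again $\mathcal U\subseteq\mathcal V$.

For (iii), a run in a lasso duplicates a run outside the lassos. By induction,
the types present after a move are therefore its targets, and the judge states
are as claimed. An accepting run eventually copies a good path.
\end{proof}

\paragraph*{Diagrams}
A diagram describes the alternatives along one observation.

\begin{definition}[Diagrams]
A \emph{diagram} $G$ over a view $C$ is a graph with finite, possibly empty
layers $V_0=C,V_1,V_2,\dots$. Every node has a type, which is $s$ for a root
$(s,d)$. Edges go from one layer to the next and follow $\to$. Every node is
reachable from $V_0$, and the nodes of a layer $V_i$, $i\ge1$, have the same
visible letter. A \emph{subdiagram} is a subgraph that is also a diagram
over~$C$. A \emph{leaf} is a node outside $V_0$ with no outgoing edge.
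\end{definition}

Paths start in $V_0$ unless we say otherwise. Let $B_i$ be the set of types in
$V_i$. On a path with root $(s,d)$ and further types $s_1,s_2,\dots$, the judge
starts in $d$ and reads $(s_1,B_1)(s_2,B_2)\dots$. We write $d_G(h)$ for its
state after a finite path $h$. An infinite path is \emph{approved in $G$} if the
judge accepts. The $i$-th view of $G$ consists of the pairs (last type of $h$,
$d_G(h)$), for the paths $h$ of length $i$. The diagram is \emph{safe} if the
views of all its nonempty layers are viable.

\begin{definition}[Monotonicity]
The formula $\varphi$ is \emph{monotone} if, for every safe diagram $G$ over a
deep view and every subdiagram $G'$,
\begin{enumerate}[(M1)]
\item $G'$ is safe, and
\item every fair path of $G'$ that is approved in $G$ is approved in $G'$.
\end{enumerate}
\end{definition}

So removing alternatives late in a run does no harm. Failure of monotonicity is
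the first source of hardness.

\paragraph*{Obstructions}
To describe the second source, we record how each alternative continues once
the observer has ruled it out.

\begin{definition}[Blueprints]
A \emph{blueprint} is a diagram over a reachable view, with at most
$|S||D|4^{|D|}$ nodes per layer. Each node $v\notin V_0$ carries the class
$X(v)$ of some continuation of its type, and at most one fair path is
\emph{marked}. The blueprint is \emph{sound} if the marked path, if any, is
approved, and $d_G(h)\in X(v)$ for every path $h$ to a node $v\notin V_0$.
\end{definition}

We write a blueprint as an $\omega$-word over a fixed finite alphabet. Its
$i$-th letter lists the edges entering layer $i$, the types and classes of their
targets, and the marked edge. Deleting a leaf changes one letter. For each root
view, the blueprints and the sound blueprints form $\omega$-regular languages,
since an automaton can keep the set of judge states that reach each node.

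A \emph{switch} is a pair $(y,y')$ of finite words with $|y|\ge2$, where $y'$ is
obtained from $y$ by deleting a node of the first layer that has no edge to the
second.

\begin{definition}[Obstructions]
An \emph{obstruction} consists of a reachable root view, a switch $(y,y')$, and
nonempty finite words $x,z,t$ that satisfy one of the following conditions.
\begin{enumerate}[(O1)]
\item All words in $xy^*zt^\omega$ are unsound blueprints, and all words in
  $xy^*y'y^*zt^\omega$ are sound blueprints.
\item All words in $x(y^*z)^\omega$ are unsound blueprints, and all words in
  $x(y^*y'y^*z)^\omega$ are sound blueprints.
\end{enumerate}
\end{definition}

\begin{lemma}[Critical leaves]
\label{lem:critical}
One can decide whether $\varphi$ has an obstruction. If it has none, one can
compute a number $K$ with the following properties.
\begin{enumerate}[(i)]
\item In an unsound ultimately periodic blueprint, at most $K$ layers contain a
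  leaf whose deletion makes it sound.
\item In an unsound blueprint $u_0u^\omega$, at most $K$ of the first $|u|-1$
  layers of $u$ contain a leaf whose deletion from all copies of $u$ makes it
  sound.
\end{enumerate}
\end{lemma}

\begin{proof}
By B\"uchi's congruence~\cite{PP}, we can compute a morphism $\eta$ from
nonempty finite words to a finite semigroup such that, for every root view,
being a blueprint and being sound depend on $u_1u_2\dots$ only through
$\eta(u_1),\eta(u_2),\dots$. Conditions (O1) and (O2) then depend only on the
images of the words involved. We can list all images of words and of switches,
with representatives, since $y$ and $y'$ are constrained only in their first two
letters. For given representatives, each condition is a pair of inclusions
between $\omega$-regular languages. This proves decidability.

Choose $r$ such that every coloring of the pairs of an $r$-element set by
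semigroup elements has a monochromatic $4$-element subset, and put $K=2r$.
Suppose that (i) or (ii) fails. Take every second one of the layers in question,
and cut the word (in (ii), the word $u$) just before the corresponding letters.
Color each pair of cuts by the image of the factor between them. Four
monochromatic cuts give consecutive factors $y_1,y,y_2$ with the same idempotent
image. The first layer of $y$ contains one of the leaves, and deleting it gives
a switch $(y,y')$. For all $m,n\ge0$,
\[
 \eta(y_1y^my_2)=\eta(y_1yy_2),\qquad
 \eta(y_1y^my'y^ny_2)=\eta(y_1y'y_2).
\]
In case (i) this gives (O1), with $x$ ending in $y_1$ and $z$ starting with
$y_2$. In case (ii), write $u=u_1y_1yy_2u_2$. Then $x=u_0u_1y_1$ and
$z=y_2u_2u_1y_1$ satisfy (O2).
\end{proof}

\section{PSPACE Lower Bound}
\label{sec:lower}

Both reductions put the input of a hard automata problem into the tags. The
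formula cannot read the tags, but they determine which alternatives survive. A
state is \emph{attached to} a vertex of $\F$ if it has a copy of every transition
that leaves this vertex. Different parts of a construction use different tags.

\begin{theorem}[Failure of monotonicity]
\label{thm:nonmonotone}
It is decidable whether $\varphi$ is monotone. If it is not, then
$\MC(\varphi)$ is \PSPACE-hard.
\end{theorem}

\begin{proof}
Let $G\supseteq G'$ be a counterexample over a deep view $C$. Color each finite
path $h$ of $G$ by its last type, $d_G(h)$, and $d_{G'}(h)$. The third entry is
$\bot$ if $h$ is not a path of $G'$. Form a new diagram whose nodes in layer $i$
are the colors of the paths of length $i$, with edges induced by one-step
extensions. The colors without $\bot$ form a subdiagram. These two diagrams have
the same type sets as $G$ and $G'$. By induction, the judge state at a color is
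its second entry in the diagram and its third entry in the subdiagram. So they
again form a counterexample.

Such colored counterexamples, with the offending path marked in case (M2), form
an $\omega$-regular language over a finite alphabet. Hence monotonicity is
decidable. If it fails, we may assume that $G$, $G'$, and the marked path are
colored and ultimately periodic.

We reduce from universality of a complete NFA $\mathcal N$ over $\{0,1\}$, which
is \PSPACE-complete~\cite{MeSt}. The system has two phases, and contains a copy
of $\F$.

In the first phase, a state is a pair of a vertex of $\Gamma(\mathcal V)$ and a
state of $\mathcal N$. It starts in $\langle C_0,(s_0,d_0)\rangle$ and an
initial state of $\mathcal N$. A tag consists of a move, which advances the
vertex, and an element of $\{0,1,\varepsilon\}$, which $\mathcal N$ reads. Each
state is attached to its vertex.

At view $C$, a special tag starts the second phase, in which runs follow the
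paths of $G$ from their current pair. A run whose $\mathcal N$-state was
rejecting at the end of the first phase is confined to $G'$. A state with color
$(s,d,d')$ is attached to $\langle C',(s,d)\rangle$, where $C'$ is the current
view of $G$. In case (M2) we add an accepting copy of the marked path, which any
run at its root may enter. All other accepting runs end in $\F$. The system has
size linear in $\mathcal N$.

During the first phase, every pair of the current view occurs with every state
that $\mathcal N$ reaches on the input so far, and has the judge state it names.
Suppose that $\mathcal N$ is universal. Then at each root some run is
unconfined, so the second phase realizes exactly $G$. Thus
Lemma~\ref{lem:viable}(iii) applies whenever runs pass to $\F$, and the marked
path is approved. The system satisfies $\varphi$.

Suppose that $\mathcal N$ rejects a word. As $C$ is deep, this word can be read,
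padded with $\varepsilon$, along moves that lead to $C$. The second phase then
realizes exactly $G'$. Either a view is not viable, and
Lemma~\ref{lem:viable}(i) applies, or the marked path is not approved. The system
violates $\varphi$.
\end{proof}

\begin{theorem}[Obstructions are hard]
\label{thm:obstruction}
If $\varphi$ has an obstruction, then $\MC(\varphi)$ is \PSPACE-hard.
\end{theorem}

\begin{proof}
We reduce from emptiness of the intersection of complete DFAs
$\mathcal D_1,\dots,\mathcal D_n$ over $\{0,1\}$, which is
\PSPACE-complete~\cite{Kozen}. Let $C$ be the root view of the obstruction.

The system begins as $\F$, started in $\langle C_0,(s_0,d_0)\rangle$. At the
vertices with view $C$, a special tag starts a deterministic \emph{control} that
spells a word of layers. It spells $x$ and then a \emph{round}. A round consists
of any number of \emph{reading copies} of $y$, each started by a tag in
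$\{0,1\}$, followed on a stop tag by $n$ \emph{test copies} of $y$. For (O1), the
control then spells $zt^\omega$. For (O2), it spells $z$ and starts a new round.
Runs follow the edges of these layers, subject to three rules.
\begin{enumerate}[(a)]
\item At the start of each round, a run guesses an index $j$. It simulates
  $\mathcal D_j$ on the bits of the reading copies. In test copy $i$, it may
  enter the leaf of the switch only if $j=i$ and $\mathcal D_j$ accepts, or
  $j<i$ and $\mathcal D_j$ rejects.
\item A run at a non-root node $v$ may leave on a tag that names $v$. It then
  follows the chosen continuation of class $X(v)$, with a constant tag, and is
  accepting.
\item If there is a marked path, a separate copy follows it. This copy accepts
  if the control spells $t$, respectively $z$, infinitely often.
\end{enumerate}
There are no other accepting runs outside $\F$, and the system has polynomial
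size. Runs that stay in $\F$ are approved by Lemma~\ref{lem:viable}(iii). The same
lemma shows that the control starts with the judge states given by $C$. After a
run leaves by (b), all its alternatives have the same type as the run itself. It
is therefore approved iff its judge state at $v$ lies in $X(v)$.

The leaf of the switch has no successors, so every other node is reached with
every index. By (a), the leaf is missing from test copy $i$ exactly when
$\mathcal D_i$ is the first automaton that rejects. Hence a round realizes a word
in $y^*$ if all automata accept its bits, and a word in $y^*y'y^*$ otherwise.

If all automata accept some word, use it in every round. The runs then realize
an unsound blueprint, so a run of kind (b) or (c) is not approved. If the
intersection is empty, every control sequence that finishes all its rounds
realizes a sound blueprint. Every finite control sequence extends to such a
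sequence. Hence all runs of kinds (b) and (c) are approved.
\end{proof}

\begin{example}[Hard formulas]
\label{ex:hard}
The formulas $\Box\neg K_ap$ and $\Box\neg K_a\Diamond^-p$ are not monotone.
Indeed, the model of all words over $2^{\{p\}}$ satisfies them, so its runs from
position $N$ on form a safe diagram over a deep view. A path that contains $p$
is approved there, but not in the subdiagram that consists of the roots and this
path alone.

For $\Diamond K_ap$ and $\Box\Diamond K_ap$, let the types be the letters. Over
$C_0$, mark the path $\{p\}^\omega$ and hang a leaf $\emptyset$ from it in every
layer. Give every node the class of the continuation $\{p\}^\omega$. This
blueprint is unsound, because the marked path never knows $p$. For
$\Diamond K_ap$, deleting one leaf makes it sound, which gives (O1). For
$\Box\Diamond K_ap$, deleting infinitely many does, which gives (O2).
\end{example}

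\section{NL Upper Bound}
\label{sec:upper}

We now assume that $\varphi$ is monotone and has no obstruction. With $K$ from
Lemma~\ref{lem:critical}, put
\[
 k_1=K|S|+2|S||D|+1,\qquad k=K|S|+3k_1+1.
\]
The algorithm computes knowledge exactly for $N$ steps. After that, it replaces
the set of all possible states by at most $k$ of them.

\begin{definition}[Witnesses]
A \emph{witness} consists of an accepting run $q_0q_1\dots$, with observation
$o_1o_2\dots$, and sets $R_i$ of at most $k$ states, for $i>N$, such that:
\begin{enumerate}[(i)]
\item $q_i\in R_i$, all states of $R_{N+1}$ are reached with observation
  $o_1\dots o_{N+1}$, and each state of $R_{i+1}$ is entered from $R_i$ by a
  transition showing $o_{i+1}$;
\item the judge rejects $(\tp(q_1),B'_1)(\tp(q_2),B'_2)\dots$, where $B'_i=B_i$
  for $i\le N$ and $B'_i=\tp(R_i)$ for $i>N$.
\end{enumerate}
\end{definition}

In the next three lemmas, we fix a system in which all observations of length at
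most $N$ have viable views. The \emph{run diagram} of an observation
$o_1o_2\dots$ is a diagram over the view of $o_1\dots o_N$, which is deep. Its
layer $i\ge1$ consists of the states reached with $o_1\dots o_{N+i}$, and its
edges are the transitions that show the corresponding letter. A root $(s,d)$ is
joined to $q$ if a run prefix with observation $o_1\dots o_N$ and pair $(s,d)$
extends to $q$. The views of the run diagram are views of the system.

\begin{lemma}[Witnesses are correct]
\label{lem:correct}
A system with a witness violates $\varphi$.
\end{lemma}

\begin{proof}
Suppose that it satisfies $\varphi$. The run diagram of the witness is safe by
Lemma~\ref{lem:viable}(i), and the run is approved in it. The sets $R_i$ induce a
subdiagram that contains the run. By (M2) the run is approved there too,
contrary to~(ii).
\end{proof}

\paragraph*{Finite violations}
The finite paths of a run diagram form a forest, which is again a diagram. A
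\emph{failure} consists of a finite subdiagram $H$ of such a forest, a node
$h^*$ in its last nonempty layer $T\ge1$, and an accepting run from the last
state of $h^*$ whose class does not contain $d_H(h^*)$. Here the class of a run
is that of the continuation formed by its types.

\begin{lemma}[Finite violations]
\label{lem:finite}
A system with a failure has a witness.
\end{lemma}

\begin{proof}
Among all failures, over all observations, choose one with the fewest nodes. For
each non-root node $h$ of $H$, fix an accepting run from its last state and let
$X(h)$ be its class. For $h^*$, use the given run. Write $|h|$ for the layer of
$h$. Truncating a subdiagram after layer $|h|$ and applying minimality gives
\begin{equation}
\label{eq:minimal}
 d_{H'}(h)\in X(h)\quad\text{for every subdiagram $H'$ containing $h$, unless
 $H'=H$ and $|h|=T$.}
\end{equation}
In particular, deleting a leaf $\ell\ne h^*$ changes the judge state at $h^*$,
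and hence changes a type set. So $\ell$ is the only node of its type in its
layer.

Let $\Lambda$ be the set of leaves in layers below $T$. For a non-root node $h$,
put
\[
 Y(h)=\{d_{H-\ell}(h)\mid\ell\in\Lambda,\ |\ell|\le|h|,\ \ell\ne h\}.
\]
By \eqref{eq:minimal}, $Y(h)\subseteq X(h)$. Color $h$ by its type, $X(h)$,
$d_H(h)$, and $Y(h)$, and merge nodes of equal color within each layer. The
result is a blueprint $\widehat H$ with no marked path. It has the same type sets
as $H$, so every path to a color has the judge state $d_H$ stored in that color.
Thus $\widehat H$ is unsound, because of $h^*$.

Each $\ell\in\Lambda$ is merged with no other node, so it remains a leaf. We claim
that $\widehat H-\ell$ is sound. In layers before $|\ell|$ nothing has changed,
and \eqref{eq:minimal} applies. From layer $|\ell|$ on, we show by induction that
the judge state of a path lies in the set $Y$ of its last color. The last edge of
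the path comes from an edge $g\to h$ of $H$. If $|h|=|\ell|$, the state before
this edge is $d_H(g)$, so the state after it is $d_{H-\ell}(h)\in Y(h)$. If
$|h|>|\ell|$, the state before it is $d_{H-\ell'}(g)$ for some $\ell'\in\Lambda$
with $|\ell'|\le|g|$. Neither deletion affects layer $|h|$, so the state after it
is $d_{H-\ell'}(h)\in Y(h)$. This proves the claim.

By Lemma~\ref{lem:critical}(i), $\Lambda$ meets at most $K$ layers. So $H$ has at
most $(K+1)|S|+1\le k$ leaves, and at most $k$ nodes in each non-root layer.
Take a run through $h^*$ that ends with the given accepting run. Let $R_{N+i}$
consist of the last states of the nodes in layer $i$ for $i\le T$, and of the
state of this run afterwards. This is a witness.
\end{proof}

\paragraph*{Infinite violations}
An infinite violation may rely on many alternatives that never end, so that
there is no leaf to delete. We cut them at the end of each period, and let a few
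fixed alternatives restart them. Monotonicity then takes us back to actual runs.

\begin{lemma}[Infinite violations]
\label{lem:infinite}
A system that violates $\varphi$ and has no failure has a witness.
\end{lemma}

\begin{proof}
\emph{A periodic violation.}
Along a run, record its state, its judge state, and the set of pairs (state,
judge state) of all run prefixes with the same observation. These data range
over a finite set. So there is a violating run for which they and the
observation are ultimately periodic. Split each non-root node $q$ of its run
diagram into nodes $(q,d)$, one for each judge state that reaches it. Call the
result $G$, and let $\pi$ be the path of the violating run.

Both $G$ and $\pi$ consist of a nonempty \emph{stem} followed by repetitions of
a \emph{period}. Let $R$ be the layer at the boundaries of the periods. Write
$r\leadsto r'$ if a path leads from $r\in R$ to $r'\in R$ across one period.
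Replacing the period by a multiple makes $\leadsto$ transitive. Every $r\in R$ has
a $\leadsto$-predecessor, so there is an $r^\circ$ with
$r^\circ\leadsto r^\circ\leadsto r$. Fix two paths across a period that realize
these two relations, and call them the \emph{supply} of $r$.

\emph{Colors.}
Give $(q,d)$ the color $(\tp(q),d)$, and merge equal colors within each layer.
We obtain a diagram $\widehat G$ with the same type sets and views as $G$. Mark
the image $\widehat\pi$ of $\pi$; it is not approved. Since there is no failure,
every non-root color $(s,d)$ has a continuation with $d$ in its class. Fix such a
class for each color. Then $\widehat G$ is a blueprint, and it is safe by
Lemma~\ref{lem:viable}(ii). Subdiagrams $G'\subseteq G''$ of $\widehat G$ that
contain $\widehat\pi$ have two properties.
\begin{enumerate}[(a)]
\item $G'$ is sound iff $\widehat\pi$ is approved in $G'$.
\item If $\widehat\pi$ is not approved in $G'$, it is not approved in $G''$.
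\end{enumerate}
For (a), let $h$ be a path of $G'$ to a non-root node $v$. Truncate $\widehat G$
and $G'$ after the layer of $v$, and append at $v$ a continuation of class
$X(v)$. The first diagram is safe by Lemma~\ref{lem:viable}(ii), and approves the
extension of $h$. By (M2) so does the second, which means that
$d_{G'}(h)\in X(v)$. For (b), $G''$ is safe by (M1), and (M2) applies.

\emph{Thinning the period.}
Let $P_0$ consist of the part of $\pi$ in one period, together with the supply of
one node of $R$ for each color in $R$. Consider sets $P\supseteq P_0$ of nonempty
paths of $G$ that start in $R$ and stay within one period, closed under nonempty
prefixes. Let $G_P$ agree with $\widehat G$ on the stem and consist of the images
of the paths of $P$ in every period. It is a subdiagram, since every color in $R$
is the end of a path of $P_0$. For the largest $P$ we have $G_P=\widehat G$.
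Choose a minimal $P$ such that $\widehat\pi$ is not approved in $G_P$.

Let $\ell\notin P_0$ be a maximal path of $P$. Removing it makes $\widehat\pi$
approved, so it changes a type set. Hence no other path of $P$ of the same length
ends in the same type. In particular, $\ell$ is shorter than the period. Its end
is thus a leaf of $G_P$ in every period, and deleting all these leaves gives
$G_{P-\ell}$, which is sound by (a). By Lemma~\ref{lem:critical}(ii), there are at
most $K|S|$ such paths $\ell$. So $P$ has at most $k_1$ maximal paths.

Let $Z$ consist of these paths and the supplies of their starting nodes. Then
$|Z|\le3k_1$. Every path of $Z$ starts at a node of $G$ where some path of $Z$
ends after a full period. So $Z$ can be repeated forever in $G$ itself, without
merging colors.

\emph{Thinning the stem.}
Let $U_0$ consist of the stem of $\pi$ and one path from the root layer to each
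starting node of $Z$. Consider sets $U\supseteq U_0$ of nonempty paths within the
stem of $G$, closed under nonempty prefixes. Let $G^U$ consist of the roots, the
images of the paths of $U$, and the images of the paths of $Z$ in every period.
It is a subdiagram of $\widehat G$. For the largest $U$ it contains $G_P$, so
$\widehat\pi$ is not approved in it, by (b). Choose a minimal $U$ with this
property.

As before, a maximal path $\ell\notin U_0$ of $U$ is the only one of its length
with its last type. Its end is a leaf of $G^U$, also in the last layer of the
stem, because the paths of $Z$ start at ends of paths of $U_0$. Deleting this leaf
gives a sound blueprint, by (a). By Lemma~\ref{lem:critical}(i), $U$ has at most
$K|S|+3k_1+1=k$ maximal paths.

Finally, let the sets $R_i$ consist of the states on the paths of $U$ in the
stem, and on the paths of $Z$ in each period. They satisfy condition (i) of a
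witness for the violating run. Their type sets are those of $G^U$, which gives
condition (ii).
\end{proof}

\begin{theorem}[\NL\ upper bound]
\label{thm:nl}
If $\varphi$ is monotone and has no obstruction, then $\MC(\varphi)$ is in \NL.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:viable}(i) and Lemmas~\ref{lem:correct}--\ref{lem:infinite}, a
system violates $\varphi$ iff some observation of length at most $N$ has a
non-viable view, or there is a witness. Since $N$ is a constant, the first
condition can be checked in logarithmic space by enumerating run prefixes. The
same holds for the first $N+1$ steps of a witness. The rest of a witness is a
path through triples $(q,R,d)$ with $|R|\le k$, subject to a B\"uchi condition on
$q$ and a fixed parity condition on $d$. There are polynomially many triples, so
a suitable lasso can be guessed in logarithmic space.
\end{proof}

\begin{corollary}[Dichotomy theorem]
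\label{cor:main}
Let $\varphi$ be a flat $\KMTL$ formula with one agent. If $\varphi$ is monotone
and has no obstruction, then $\MC(\varphi)$ is in \NL. Otherwise it is
\PSPACE-complete. An algorithm decides which case holds and, in the first case,
computes the number $k$ of runs to be followed.
\end{corollary}

\begin{proof}
Membership in \PSPACE\ always holds: guess a violating lasso while storing the
current state, the judge state, and the set of states with the same observation.
The rest follows from Lemma~\ref{lem:critical} and
Theorems~\ref{thm:nonmonotone}, \ref{thm:obstruction}, and~\ref{thm:nl}.
\end{proof}

Table~\ref{tab:examples} collects the examples. Each way of being hard occurs
for a formula with a single knowledge operator.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\caption{Complexity in the size of the model for fixed formulas.}
\label{tab:examples}
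\medskip
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Formula}&\textbf{Complexity}&\textbf{Reason}\\
\midrule
$\Box(f\to\Diamond K_a\Diamond^-f)$&in \NL&two runs suffice\\
$\Diamond\Box K_ap$&in \NL&three runs suffice\\
$\Box\neg K_a\Diamond^-\mathit{sec}$&\PSPACE-complete&not monotone\\
$\Diamond K_ap$&\PSPACE-complete&obstruction (O1)\\
$\Box\Diamond K_ap$&\PSPACE-complete&obstruction (O2)\\
\midrule
any flat formula with one agent&in \NL\ or \PSPACE-complete&Corollary~\ref{cor:main}\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}[Additional visible propositions]
The reductions use a number of additional visible propositions that depends only
on $\varphi$. Some are needed. If the observer sees nothing at all, checking
$\Box\neg K_ap$ amounts to universality of unary automata, which is
$\mathsf{coNP}$-complete~\cite{StMe}.
\end{remark}

\section{Several Observers}
\label{sec:several}

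Decentralized diagnosis uses flat formulas with several agents~\cite{BFNZ}. Let
$\act$ be a fresh proposition that no agent sees. In $\act\to\varphi$, the model
selects the traces on which $\varphi$ is required, for instance those that meet
an assumption on the environment. Knowledge still ranges over all traces. The
problem $\MC(\varphi)$ is the special case in which every trace is selected.

\begin{theorem}[Selected traces]
\label{thm:selected}
For every flat formula $\varphi$, with any number of agents,
$\MC(\act\to\varphi)$ is in \NL\ or \PSPACE-complete, and it is decidable which.
\end{theorem}

\begin{proof}
We show that the problem is equivalent to one with a single agent $\star$, who
sees $\AP_\varphi$. Add a hidden copy $p'$ of each $p\in\AP_\varphi$ and a hidden
proposition $e_b$ for each agent $b$. Put
\[
 \mathsf{Act}=\Diamond^-(\act\wedge\neg Y\top),\qquad
 \mathsf{Alt}_b=\neg\mathsf{Act}\wedge\Box^-\Bigl(e_b\wedge
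 \bigwedge_{p\in\AP_b\cap\AP_\varphi}(p\leftrightarrow p')\Bigr).
\]
Obtain $\varphi^\star$ by replacing each $K_b\psi$ with
$K_\star\bigl((\mathsf{Act}\to\psi)\wedge(\mathsf{Alt}_b\to\psi')\bigr)$, where
$\psi'$ is $\psi$ with all propositions primed. We reduce $\MC(\act\to\varphi)$
and $\MC(\act\to\varphi^\star)$ to each other.

Given $\M$, let $\star$ see all its propositions except $\act$. The new model
accepts the selected words of $\M$. For each $b$ and $w,w'\in L(\M)$, it also
accepts the word that shows $w$ without $\act$, stores $w'$ in the primed
propositions, and has $e_b$ where $w$ and $w'$ agree on $\AP_b$. All other $e_c$
are false in this word. At a position of a selected word, the alternatives
satisfying $\mathsf{Alt}_b$ store exactly its $b$-alternatives in $\M$. Those
satisfying $\mathsf{Act}$ are $b$-alternatives themselves. So each $K_b\psi$ has
the same value as its replacement.

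Conversely, take a model for $\star$. Copy everything that $\star$ sees into fresh
propositions visible to all agents. Add a proposition $m_b$ visible only to $b$,
for each $b$. Keep each selected word, with all $m_b$ false. For each unselected
word and each $b$, create an unselected word whose $\AP_\varphi$-part is the
primed part of the original. In it, $m_b$ holds where $e_b$ fails, and $m_c$
always holds for $c\ne b$. The $b$-alternatives of a selected word then come
exactly from its $\star$-alternatives that satisfy $\mathsf{Act}$ or
$\mathsf{Alt}_b$. Again the values agree.

Both constructions use logarithmic space, so Corollary~\ref{cor:main} applies.
\end{proof}

Without selection, the alternatives of one observer must satisfy requirements
about the other. These requirements can be chained, as in the undecidability
proofs for common knowledge~\cite{HV,MS}.

\begin{theorem}[Two observers]
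\label{thm:two}
It is undecidable whether a given flat formula $\varphi$ with two agents has
$\MC(\varphi)$ in \NL, even under the promise that $\MC(\varphi)$ is in \NL\ or
\PSPACE-hard.
\end{theorem}

\begin{proof}
Take a deterministic Turing machine, started on an empty one-way tape. By adding
a step counter, we may assume that it uses unbounded space unless it halts.
Consider words that begin with a dummy letter, carry two configurations $x,y$ of
equal width on two tracks, and then have a marker $\#$. Agent $a$ sees the first
track, agent $b$ sees the second, and both see $\#$. There are knowledge-free
formulas $\mathsf{Copy}$ and $\mathsf{Step}$ which say that the word has this form
and that $y$ equals $x$, respectively is the successor of $x$. Let
$\mathsf{Init}$ and $\mathsf{Halt}$ say that $x$ is initial, respectively
halting. Write $\theta^0$ for $\Diamond^-(\theta\wedge\neg Y\top)$. With a fresh
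hidden proposition $p$, let $\varphi$ be the conjunction of
\begin{gather*}
 \widehat K_a(\mathsf{Copy}\wedge\mathsf{Init}),\qquad
 \mathsf{Copy}\wedge\neg\mathsf{Halt}\to
   \Diamond(\#\wedge\widehat K_a\mathsf{Step}^0),\\
 \mathsf{Step}\to\Diamond(\#\wedge\widehat K_b\mathsf{Copy}^0),\qquad
 \Box\neg K_ap.
\end{gather*}
If a model with a nonempty language satisfies $\varphi$, the first conjunct gives
an initial configuration of some width. The next two give all its successors, in
the same width, until one is halting. So if the machine does not halt,
$\MC(\varphi)$ is the emptiness problem, which is in \NL.

If it halts, write its computation as $x_0,\dots,x_n$ in a sufficient width. The
words for the pairs $(x_i,x_i)$ and $(x_i,x_{i+1})$, each ending in $\#^\omega$,
form a fixed model of the first three conjuncts. Its synchronous product with a
model $\M$ over $p$ and other fresh propositions satisfies $\varphi$ iff
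$\M\models\Box\neg K_ap$. So $\MC(\varphi)$ is \PSPACE-hard by
Example~\ref{ex:hard} and Theorem~\ref{thm:nonmonotone}.
\end{proof}

\section{Discussion and Conclusion}
\label{sec:conclusion}

For one observer and unnested knowledge, the contrast between diagnosis and
opacity is the general picture. A fixed property is either checked by following
boundedly many runs, or it is \PSPACE-complete. The classification and the
verifier can both be computed from the formula. The proof uses only the type
graph and the judge, so it applies equally when arbitrary $\omega$-regular
conditions are allowed outside the knowledge operators.

We have not classified formulas with nested knowledge. There the type of a
history depends on the alternatives, which our merging of colors does not allow
for. For two observers without selected traces, Theorem~\ref{thm:two} rules out
an effective classification, but we do not know whether intermediate
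complexities occur.

Our bound on $k$ comes from Ramsey's theorem and is far above the two or three
runs needed in the examples. Computing the least sufficient number, and finding
the complexity of the classification itself, remain open.

\begin{thebibliography}{99}

\bibitem{BM}
J.~Balun and T.~Masopust.
On verification of D-detectability for discrete event systems.
\emph{Automatica}, 133, 2021.

\bibitem{BFNZ}
B.~Bollig, M.~F\"ugger, T.~Nowak, and P.~Zeinaty.
Agent-alternation-free epistemic metric temporal logic with past: Model checking
and complexity. arXiv:2607.13981, 2026.

\bibitem{BMM}
L.~Bozzelli, B.~Maubert, and A.~Murano.
On the complexity of model checking knowledge and time.
\emph{ACM Trans. Comput. Log.}, 25(1), 2024.

\bibitem{CDM}
F.~Cassez, J.~Dubreil, and H.~Marchand.
Synthesis of opaque systems with static and dynamic masks.
\emph{Formal Methods Syst. Des.}, 40(1), 2012.

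\bibitem{CL}
M.~Cohen and A.~Lomuscio.
Non-elementary speed up for model checking synchronous perfect recall.
In \emph{ECAI}, 2010.

\bibitem{EGM}
K.~Engelhardt, P.~Gammie, and R.~van der Meyden.
Model checking knowledge and linear time: PSPACE cases.
In \emph{LFCS}, 2007.

\bibitem{FRS}
B.~Finkbeiner, M.~N. Rabe, and C.~S\'anchez.
Algorithms for model checking HyperLTL and HyperCTL$^*$.
In \emph{CAV}, 2015.

\bibitem{HV}
J.~Y. Halpern and M.~Y. Vardi.
The complexity of reasoning about knowledge and time. I. Lower bounds.
\emph{J. Comput. Syst. Sci.}, 38(1), 1989. Extended abstract, including decision
procedures, in \emph{STOC}, 1986.

\bibitem{Imm}
N.~Immerman.
Nondeterministic space is closed under complementation.
\emph{SIAM J. Comput.}, 17(5), 1988.

\bibitem{JHCK}
S.~Jiang, Z.~Huang, V.~Chandra, and R.~Kumar.
A polynomial algorithm for testing diagnosability of discrete-event systems.
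\emph{IEEE Trans. Autom. Control}, 46(8), 2001.

\bibitem{Kozen}
D.~Kozen.
Lower bounds for natural proof systems.
In \emph{FOCS}, 1977.

\bibitem{MS}
R.~van der Meyden and N.~V. Shilov.
Model checking knowledge and time in systems with perfect recall.
In \emph{FSTTCS}, 1999.

\bibitem{MeSt}
A.~R. Meyer and L.~J. Stockmeyer.
The equivalence problem for regular expressions with squaring requires
exponential space. In \emph{SWAT}, 1972.

\bibitem{PP}
D.~Perrin and J.-\'E. Pin.
\emph{Infinite Words: Automata, Semigroups, Logic and Games}.
Elsevier, 2004.

\bibitem{SSLST}
M.~Sampath, R.~Sengupta, S.~Lafortune, K.~Sinnamohideen, and D.~Teneketzis.
Diagnosability of discrete-event systems.
\emph{IEEE Trans. Autom. Control}, 40(9), 1995.

\bibitem{SL}
S.~Shu and F.~Lin.
Generalized detectability for discrete event systems.
\emph{Syst. Control Lett.}, 60(5), 2011.

\bibitem{StMe}
L.~J. Stockmeyer and A.~R. Meyer.
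Word problems requiring exponential time.
In \emph{STOC}, 1973.

\bibitem{VW}
M.~Y. Vardi and P.~Wolper.
Reasoning about infinite computations.
\emph{Inf. Comput.}, 115(1), 1994.

\bibitem{YL}
T.-S. Yoo and S.~Lafortune.
Polynomial-time verification of diagnosability of partially observed
discrete-event systems.
\emph{IEEE Trans. Autom. Control}, 47(9), 2002.

\bibitem{ZLY}
J.~Zhao, S.~Li, and X.~Yin.
A unified framework for verification of observational properties for
partially-observed discrete-event systems.
\emph{IEEE Trans. Autom. Control}, 69(7), 2024.

\end{thebibliography}

\end{document}
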